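\documentclass[aps,prl,preprint]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Swapping and entangling qudits of single photons and atoms
in one reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We show that a photon and an undriven atom can exchange quantum
states of any dimension $d$ in one reflection from a static cavity.
One excited state is enough, provided that the pairwise sums of the
$d$ ground-state energies are distinct. Energy conservation then
splits the scattering into separate problems, each with its own
`bright' state. We derive a worst-case error bound that includes
spontaneous emission, cavity loss and finite bandwidth. For
sufficiently narrow cavity lines, the error at a given cooperativity
per transition does not grow with $d$. We also determine, for every
spectrum, the least number of excited states that a passive swap
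requires. Finally, we show that the bandwidth of our scheme is optimal
up to a factor $O(\sqrt{\ln d})$.

\end{abstract}

\maketitle

A photon spread over $d$ modes carries a qudit, or $\log_2 d$ qubits,
and is no more likely to be lost in transit than a photon carrying one
qubit. To profit from this, a quantum network needs nodes that can
accept the qudit and release their own. The simplest node would do so
passively, with no control pulses, switches or measurements.

The operation in question is the swap
\begin{equation}
\sum_{m,j=1}^d\psi_{mj}\,|m\rangle_A|\phi_j\rangle_F\;\to\;
\sum_{m,j=1}^d\psi_{mj}\,|j\rangle_A|\chi_m\rangle_F ,
\label{swap}
\end{equation}
where the $|m\rangle_A$ are atomic ground states, and $\{\phi_j\}$ and
$\{\chi_m\}$ are orthonormal sets of single-photon packets. Chen, Law
and Leung obtained it for $d=2$ from the interference of bright and
dark states of a $\Lambda$ atom in a cavity \cite{CLL}. The mechanism,
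now called single-photon Raman interaction, was developed in
Refs.~\cite{Pinotsi,Koshino10,Rosenblum} and optimized for lossy
cavities in Refs.~\cite{Rosenblum,Borne}. It has been demonstrated
with a rubidium atom \cite{Bechler}. A version in which the photonic
qubit is encoded in two frequencies was proposed and demonstrated in
circuit QED \cite{Koshino17,Koshino23}, and is the closest precursor
of our scheme. All these gates act on qubits. Photonic qudits can be
coupled to several atomic qubits with the help of optical switches
\cite{Zheng}, but we know of no passive swap with a single atom for
general $d$. There is an apparent obstacle. The swap has eigenvalue
$-1$ on $d(d-1)/2$ states and $+1$ on the rest, whereas one excited
state singles out only one bright state.

In this Letter we remove this obstacle. An excited state singles out
one bright state {\em at each total energy}. If every pair $\{m,j\}$
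is scattered at a different total energy, the same excited state can
serve all pairs. This happens when the ground-state energies form a
Sidon set, or Golomb ruler, a spacing long used to avoid accidental
resonances \cite{Babcock,McKinney}. We solve the scattering problem
exactly, bound the error of the swap, and obtain entangling operations
from the same setup. We then prove two limits that apply to every
static linear structure and every encoding of the photon, one on the
number of excited states and one on the bandwidth.

Consider an atom with stable ground states $|1\rangle,\dots,|d\rangle$
of energies $\epsilon_m$ and one excited state $|e\rangle$. It is
coupled to $d$ cavity modes whose frequencies $\omega_0+\epsilon_j$
repeat the pattern of the ground levels. With $\hbar=1$ and in the
rotating-wave approximation,
\begin{eqnarray}
\hat H&=&\sum_m\epsilon_m|m\rangle\langle m|
+(\omega_0+\Delta)|e\rangle\langle e|
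+\sum_j(\omega_0+\epsilon_j)\hat a_j^\dag\hat a_j\nonumber\\
&&+\sum_{m,j}g_{mj}\left(|e\rangle\langle m|\hat a_j
+{\rm h.c.}\right).
\label{H}
\end{eqnarray}
Every mode may drive every transition, and we keep all $d^2$
couplings, which we take to be real. Mode $j$ has its own input-output
channel. Its amplitude decays at the rate $\kappa=\kappa_e+\kappa_i$,
where $\kappa_e$ is due to that channel and $\kappa_i$ to internal
loss. The amplitude of $|e\rangle$ decays into side modes at the rate
$\gamma$. We tune the cavity so that
$\Delta=\epsilon_{\max}+\epsilon_{\min}$, and we write
$W=\epsilon_{\max}-\epsilon_{\min}$.

At total energy $\omega_0+E$, let $\alpha_{mj}(E)$ be the amplitude
for the atom to be in $|m\rangle$ with a photon arriving in channel
$j$. This photon has frequency $\omega_0+E-\epsilon_m$. Let
$\beta_{mj}$ and $c_{mj}$ be the corresponding outgoing and
intracavity amplitudes, and $c_e$ the amplitude of $|e\rangle$. The
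input-output equations \cite{Gardiner} are
\begin{eqnarray}
{[\kappa-i(E-\epsilon_m-\epsilon_j)]}\,c_{mj}
&=&-ig_{mj}c_e+\sqrt{2\kappa_e}\,\alpha_{mj},\nonumber\\
{[\gamma-i(E-\Delta)]}\,c_e&=&-i\sum_{m,j}g_{mj}c_{mj},\label{io}\\
\beta_{mj}&=&\sqrt{2\kappa_e}\,c_{mj}-\alpha_{mj}.\nonumber
\end{eqnarray}
Define $|g\rangle=\sum_{m,j}g_{mj}|m,j\rangle$, and let $R$ be the
diagonal matrix with entries
$[\kappa-i(E-\epsilon_m-\epsilon_j)]^{-1}$. Eliminating $c_{mj}$ and
$c_e$ gives $\beta=S(E)\alpha$, with
\begin{equation}
S(E)=2\kappa_eR-1-\frac{2\kappa_e\,R|g\rangle\langle g|R}
{\gamma-i(E-\Delta)+\langle g|R|g\rangle}.
\label{S}
\end{equation}

We call the span of the states $|m,j\rangle$ with
$\epsilon_m+\epsilon_j=s$ the {\em shell} $s$, and denote its
projector by $P_s$. Its coupling strength is $G_s=\|P_s|g\rangle\|$
and its bright state is $|b_s\rangle=P_s|g\rangle/G_s$. The states of
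the shell orthogonal to $|b_s\rangle$ are dark. At $E=s+x$ we have
$RP_s=P_s/(\kappa-ix)$, so Eq.~(\ref{S}) yields
\begin{equation}
P_sS(s+x)P_s=T_D(x)\left(P_s-|b_s\rangle\langle b_s|\right)
+T_s(x)|b_s\rangle\langle b_s|,
\label{block}
\end{equation}
where
\begin{equation}
T_D=-1+\frac{2\kappa_e}{\kappa-ix},\qquad
T_s=-1+\frac{2\kappa_e\,y_s}{1+(\kappa-ix)y_s},
\label{T}
\end{equation}
\begin{equation}
y_s=\frac{1}{G_s^2}\left[\gamma-i(s+x-\Delta)
+\sum_{s'\ne s}\frac{G_{s'}^2}{\kappa-i(s+x-s')}\right].
\label{y}
\end{equation}
These expressions are exact. The sum in Eq.~(\ref{y}) contains the
level shift and the leakage caused by all the other shells. When
$|x|/\kappa$, $\kappa_i/\kappa$ and $\kappa|y_s|$ are small,
$T_D\approx1$ and $T_s\approx-1$. The scattering then approaches
\begin{equation}
U=1-2\sum_s|b_s\rangle\langle b_s| ,
\label{U}
\end{equation}
which reverses the sign of one state in {\em every} shell.

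\vspace{5mm} \noindent {\em Swapping qudits}--- We impose two
conditions. The first is the Sidon condition:
\begin{equation}
\mbox{the sums $\epsilon_m+\epsilon_j$ with $m\le j$ are all
different.}
\label{sidon}
\end{equation}
It holds for generic energies. We denote the smallest distance between
two shells by $\delta$.

The second condition is $g_{mj}=g_{jm}>0$, which does not require
equal dipole moments. If the modes have a common polarization at the
atom, then $g_{mj}=\mu_m{\cal E}_j$, where $\mu_m\ne0$ is a dipole
matrix element and ${\cal E}_j$ is the vacuum field of mode $j$. Their
phases can be absorbed into $|m\rangle$ and $\hat a_j$. The choice
${\cal E}_j\propto\mu_j$ then balances all pairs at once. Let $g$ and
$\bar g$ be the smallest and largest $g_{mj}$, and put
$\rho=\bar g^2/g^2$.

Each shell now belongs to a single pair $\{m,j\}$. Its bright state is
$(|m,j\rangle+|j,m\rangle)/\sqrt2$ for $m\ne j$ and $|m,m\rangle$ for
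$m=j$, and $g^2\le G_s^2\le2\bar g^2$. The bright states therefore
form a basis of the symmetric subspace. If $X$ denotes the exchange
$X|m,j\rangle=|j,m\rangle$, Eq.~(\ref{U}) becomes $U=-X$. Up to an
overall sign this is the swap~(\ref{swap}).

We next bound the error for wave packets. Let the photon in channel
$j$ have frequencies $\omega_0+\epsilon_j+x$ with
$|x|\le B<\delta/2$. These frequency bins do not overlap, so a passive
multiplexer can feed all channels from one line. A general input is a
normalized vector function $\psi(x)$ with components $\psi_{mj}(x)$.
Its amplitudes are $\alpha(s+x)=P_s\psi(x)$, and different shells
occupy disjoint intervals of $E$. The ideal output $\Phi_{\rm swap}$
is given in the same way by $U\psi(x)$. We define the fidelity by
$F=|\langle\Phi_{\rm swap}|\Phi_{\rm out}\rangle|^2$, so that photon
loss counts as an error, and write $F_{\min}$ for its minimum over
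inputs.

By Eq.~(\ref{block}), the overlap
\begin{equation}
A=\langle\Phi_{\rm swap}|\Phi_{\rm out}\rangle
=\sum_s\int_{-B}^{B}dx\,
\langle\psi(x)|UP_sS(s+x)P_s|\psi(x)\rangle
\end{equation}
is a weighted average of the numbers $T_D(x)$ and $-T_s(x)$. Since
$1-F\le2(1-{\rm Re}\,A)$, it is enough to bound their real parts. For
the dark states,
\begin{equation}
1-{\rm Re}\,T_D=\frac{2(\kappa\kappa_i+x^2)}{\kappa^2+x^2}
\le2\left(\frac{\kappa_i}{\kappa}+\frac{B^2}{\kappa^2}\right).
\label{dark}
\end{equation}
For the bright states we use ${\rm Re}\,y_s\ge0$, which gives
$|y_s+(\kappa-ix)^{-1}|\ge\kappa/(\kappa^2+x^2)$. Hence
\begin{equation}
1+{\rm Re}\,T_s
=\frac{2\kappa_e({\rm Re}\,y_s+\kappa|y_s|^2)}{|1+(\kappa-ix)y_s|^2}
\le2\left(1+\frac{B^2}{\kappa^2}\right)
\left(\kappa\,{\rm Re}\,y_s+\kappa^2|y_s|^2\right).
\label{bright}
\end{equation}

It remains to estimate $y_s$. We have $|s+x-\Delta|\le W+B$. The $n$th
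shell above or below $s$ lies at least $n(\delta-B)$ from $s+x$. In
the real part of the sum in Eq.~(\ref{y}) we use
$\sum n^{-2}=\pi^2/6$ on each side. In the imaginary part the two
sides have opposite signs, and each is at most
$2\bar g^2h/(\delta-B)$ in magnitude, where
$h=\sum_{n<d(d+1)/2}n^{-1}\le1+2\ln d$. Therefore
\begin{eqnarray}
\kappa\,{\rm Re}\,y_s&\le&p\equiv\frac{\kappa\gamma}{g^2}
+\frac{2\pi^2\rho\,\kappa^2}{3(\delta-B)^2},\nonumber\\
\kappa\,|{\rm Im}\,y_s|&\le&q\equiv\frac{\kappa(W+B)}{g^2}
+\frac{2\rho h\,\kappa}{\delta-B}.
\label{pq}
\end{eqnarray}
Combining Eqs.~(\ref{dark})--(\ref{pq}), we arrive at our main result,
\begin{equation}
1-F_{\min}\le4\max\left\{\frac{\kappa_i}{\kappa}
+\frac{B^2}{\kappa^2},\;
\left(1+\frac{B^2}{\kappa^2}\right)\left(p+p^2+q^2\right)\right\}.
\label{main}
\end{equation}
It holds for every $d$ and every pulse shape within the band. The same
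argument covers inputs entangled with other systems. For a given atom
and given couplings, the right side tends to zero as $\kappa$,
$\kappa_i/\kappa$ and $B/\kappa$ do.

As an illustration, take $d=4$, energies $(0,1,4,6)\delta$, equal
couplings $g=\delta=250\kappa$, and $\gamma=\kappa$,
$\kappa_i=10^{-3}\kappa$, $B=0.03\kappa$. Then $h<2.83$,
$p<1.3\times10^{-4}$ and $q<0.047$, and Eq.~(\ref{main}) guarantees
$F_{\min}>99\%$.

To compare with the qubit gate, take $\rho=1$ and fix the internal
cooperativity per transition, $C=g^2/(\kappa_i\gamma)>1$. Consider the
limit of narrow lines: $\kappa_i/\gamma\to0$ at fixed $C$ and
$\kappa/\kappa_i$, with level splittings proportional to $g$ and with
$B/\kappa\to0$. Both $\kappa/g$ and $g/\gamma$ vanish in this limit,
so $q\to0$, $p\to\kappa/(\kappa_iC)$ and $G_s^2y_s/\gamma\to1$. The
choice $\kappa=\kappa_i\sqrt C$ turns Eq.~(\ref{main}) into
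\begin{equation}
1-F_{\min}\le\frac{4}{\sqrt C}+\frac4C\qquad\mbox{for every }d.
\label{limit}
\end{equation}
The optimized qubit swap of Refs.~\cite{Rosenblum,Borne} is exact
whenever the photon survives, which happens with probability
\begin{equation}
\eta=\left(\frac{\sqrt{1+2C}-1}{\sqrt{1+2C}+1}\right)^2
\approx1-\frac{2\sqrt2}{\sqrt C}.
\label{eta}
\end{equation}
Moving $\log_2d$ qubits with that gate takes $\log_2d$ atoms and
reflections, and succeeds with probability $\eta^{\log_2d}$. Here one
atom and one reflection move all of them, with at most $\sqrt2$ times
the error of a single qubit swap at leading order. The $\sqrt2$ comes
from the states $|m,m\rangle$, whose $G_s^2$ is $g^2$ rather than
$2g^2$. We remove it below with a different coupling pattern.

In natural atoms, selection rules limit the number of ground states
that share an excited state. In principle this can be circumvented.
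Take ground and excited manifolds with the same integer spin $J$, so
that $d=2J+1$. Label the ground states by $m=-J,\dots,J$, with linear
and quadratic Zeeman shifts $\epsilon_m=\nu_1m+\nu_2m^2$. If
$|\nu_1|\ge(2J^2+2)|\nu_2|>0$, condition~(\ref{sidon}) holds with
$\delta\ge2|\nu_2|$. Indeed, sums with different $m+j$ differ by at
least $|\nu_1|-2J^2|\nu_2|$, and different pairs with equal $m+j$ have
values of $m^2+j^2$ that differ by at least 2.

Couple this atom to one auxiliary mode $\hat a_0$, linearly polarized
along ${\bf n}$, and couple $\hat a_0$ to the modes $\hat a_j$ with
hopping rates $\zeta_j$. By the Wigner-Eckart theorem, the coupling
matrix between the manifolds is $g_0\,{\bf n}\cdot{\bf J}$. It has one
null vector $|0_{\bf n}\rangle$ in the ground manifold. The
one-excitation states that it annihilates are the $|m,j\rangle$, the
state $\hat a_0^\dag|0_{\bf n}\rangle$, and one excited sublevel. All
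others are shifted by nonzero multiples of $g_0$. Block inversion of
the resolvent shows that they contribute only $O(1/g_0)$ as
$g_0\to\infty$, which is the usual Zeno limit \cite{Facchi}. The
remaining excited sublevel decouples. We thus recover Eq.~(\ref{H}),
with $|e\rangle=\hat a_0^\dag|0_{\bf n}\rangle$,
$g_{mj}=\langle0_{\bf n}|m\rangle\zeta_j$, and $\gamma$ equal to the
loss rate of $\hat a_0$. The overlaps $\langle0_{\bf n}|m\rangle$ are
proportional to the associated Legendre functions
$P_J^m(\cos\vartheta)$, where $\vartheta$ is the angle between
${\bf n}$ and the magnetic field. They are all nonzero except at
finitely many angles.

\vspace{5mm} \noindent {\em Entangling qudits}--- As in the qubit case
\cite{CLL,Koshino10}, detuning the photon selects other gates. Put
$x=\kappa\tan\theta$, with $|x|\le B$. Equation~(\ref{T}) and the
estimates above give
\begin{equation}
|T_D-e^{2i\theta}|\le\frac{2\kappa_i}{\kappa},\qquad
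|T_s+1|\le\frac{2\sqrt{p^2+q^2}}{\cos\theta}.
\end{equation}
When these are small, a narrow packet at this detuning undergoes the
partial swap
\begin{equation}
U_\theta=e^{i\theta}\left(i\sin\theta-X\cos\theta\right).
\end{equation}
The angle is common to all shells, even if their couplings differ. At
$x=\pm\kappa$ we have $U_\theta^2=X$, so the reflection is an
entangling square root of the qudit swap.

One reflection can also create the full $\log_2d$ ebits, because the
swap leaves the envelope of the photon unchanged. Choose orthonormal
envelopes $f_1,\dots,f_d$ on $[-B,B]$, and let $|j;f\rangle$ be a
photon in bin $j$ with envelope $f$. Under $U=-X$,
\begin{equation}
|1\rangle_A\otimes\frac1{\sqrt d}\sum_j|j;f_j\rangle_F\;\to\;
-\frac1{\sqrt d}\sum_j|j\rangle_A|1;f_j\rangle_F .
\end{equation}
The input is a product state of atom and photon, and the output is
maximally entangled. Since Eq.~(\ref{main}) was derived for arbitrary
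$\psi(x)$, it also bounds the error of this process.

\vspace{5mm} \noindent {\em Counting excited states}--- We now show
that a condition like~(\ref{sidon}) cannot be avoided. For arbitrary
ground-state energies, define
\begin{equation}
N=\max_s\;\#\{(m,j):\ m<j,\ \epsilon_m+\epsilon_j=s\}.
\label{N}
\end{equation}
Allow the atom $r$ excited states with arbitrary couplings, in the
rotating-wave approximation, to an arbitrary static linear structure.
Then {\em $F_{\min}$ can be brought arbitrarily close to unity if and
only if $r\ge N$}.

For sufficiency, assign to each pair $m<j$ one of $N$ degenerate
excited states, using different ones for different pairs in the same
shell. Couple $|m,j\rangle$ and $|j,m\rangle$ to that state alone,
with strengths $g$ and $-g$, and leave $|m,m\rangle$ uncoupled. The
equations of motion separate into $N$ independent copies of
Eq.~(\ref{io}). The bright states now span the antisymmetric subspace,
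so $U=X$. Equation~(\ref{main}) holds with $\rho=1$, and without the
terms containing $\delta$ if there is only one shell. Moreover, every
bright state has $G_s^2=2g^2$. In the narrow-line limit with
$\kappa_e=\kappa_i\sqrt{1+2C}$, Eq.~(\ref{T}) gives
$T_D=-T_s=\sqrt\eta$. This pattern therefore attains the qubit
value~(\ref{eta}) for every $d$.

For necessity, count all loss channels as part of the field, so that
the one-photon scattering operator $S$ is unitary. From here on $E$ is
the total energy. In the normal modes of the empty structure, the
resolvent formula \cite{Cohen} reads
\begin{equation}
S(E)=1-2\pi i\,V(E)^\dag{\cal G}(E)V(E).
\label{general}
\end{equation}
Here $V(E)$ couples the atom-photon states of energy $E$ to the $r$
excited states, and ${\cal G}(E)$ is the $r\times r$ block of the
resolvent on those states. Scattering by the empty structure acts on
the photon alone and can be absorbed into the $\chi_m$. Local
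unitaries on the atomic qudit can likewise be absorbed into the choice
of $\phi_j$ and $\chi_m$. Suppose that Eq.~(\ref{swap}) is realized,
for some such packets, with fidelity at least $F$ on every input
$|m,\phi_j\rangle$.

Choose $n$ ordered pairs $(m,j)$ with the same sum
$\epsilon_m+\epsilon_j=s$, and numbers $o_m\in[0,1]$ such that
$o_j-o_m\ge t>0$ for each of these pairs. Put
$O=\sum_mo_m|m\rangle\langle m|$ and $Y=S^\dag OS-O$. The operator $Y$
conserves energy. On the kernel of $V(E)$, which has codimension at
most $r$, $S(E)$ is the identity and the expectation value of $Y(E)$
vanishes. Hence $Y(E)$ has at most $r$ positive eigenvalues. Let $\Pi$
be the projector onto the positive spectral subspace of $Y$. Then
$\Pi(E)$ has rank at most $r$.

Each chosen input $u=|m,\phi_j\rangle$ must lie close to the range of
$\Pi$. The atom ends in $|j\rangle$ with probability at least $F$, so
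\[
\|(Y-o_j+o_m)u\|^2=\|(O-o_j)Su\|^2\le1-F .
\]
On the range of $1-\Pi$ we have $Y\le0$. It follows that
\begin{equation}
\|\Pi u\|^2\ge1-(1-F)/t^2.
\label{Pu}
\end{equation}

To use the rank of $\Pi(E)$, we compare these inputs with vectors that
occupy the same energies. Define the photon states
$|\phi_j'\rangle={}_A\langle1|S^\dag|j,\chi_1\rangle$ and put
$v_{mj}=|m,\phi_j'\rangle$. Then $\|v_{mj}\|\le1$, and the fidelity on
the input $|1,\phi_j\rangle$ gives $|\langle u|v_{mj}\rangle|^2\ge F$.
For any $v$ with $\|v\|\le1$ we have
$\|\Pi+|v\rangle\langle v|\|\le1+\|\Pi v\|$. To see this, write the
operator as $MM^\dag$ with the block row $M=(\Pi,\,v)$. The diagonal
blocks of $M^\dag M$ have norm at most 1, and its off-diagonal blocks
have norm $\|\Pi v\|$. Taking the expectation value in $u$ and using
Eq.~(\ref{Pu}), we obtain
\begin{equation}
\|\Pi v_{mj}\|\ge1-(1-F)(1+t^{-2}).
\label{Pv}
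\end{equation}

On the other hand, energy conservation shows that the component of
$v_{mj}$ at energy $E$ is
\begin{equation}
v_{mj}(E)=|m\rangle\otimes{}_A\langle1|S(E+\epsilon_1-\epsilon_m)^\dag
\left[\,|j\rangle\otimes\chi_1(E+\epsilon_1-s)\right],
\end{equation}
where $\chi_1(\omega)$ is the component of $\chi_1$ at frequency
$\omega$. For fixed $m$, the vectors in brackets are orthogonal, have
the common squared norm $w(E)=\|\chi_1(E+\epsilon_1-s)\|^2$, and are
all acted on by the same contraction. Vectors $v_{mj}(E)$ with
different $m$ are orthogonal. Summing over the chosen pairs, we
conclude that $\sum|v_{mj}(E)\rangle\langle v_{mj}(E)|\le w(E)$ as an
operator. Thus
\begin{equation}
\sum\|\Pi v_{mj}\|^2\le\int dE\,w(E)\,{\rm Tr}\,\Pi(E)\le r .
\end{equation}
Some pair therefore has $\|\Pi v_{mj}\|\le\sqrt{r/n}$, and
Eq.~(\ref{Pv}) yields
\begin{equation}
1-F\ge\frac{1-\sqrt{r/n}}{1+t^{-2}}.
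\label{nogo}
\end{equation}
With $o_m=(m-1)/(d-1)$ we can take $n=N$ and $t=1/(d-1)$. The error is
then bounded away from zero for every $r<N$, which completes the
proof.

Degenerate ground states, as used in Ref.~\cite{CLL}, thus need
$d(d-1)/2$ excited states, and equally spaced ones need
$\lfloor d/2\rfloor$. One excited state suffices exactly when the sums
with $m<j$ are distinct. The slightly stronger
condition~(\ref{sidon}) is what allowed us to use ordinary product
couplings $\mu_m{\cal E}_j$. A single coincidence is already costly.
For two different pairs in one shell we can always order the pairs and
choose $o_m\in\{0,1\}$ so that $t=1$. With $r=1$, Eq.~(\ref{nogo})
then gives $F_{\min}\le(1+1/\sqrt2)/2<86\%$, however good the cavity
is.

\vspace{5mm} \noindent {\em Bounding the bandwidth}--- Let $r=1$ in
Eq.~(\ref{general}), and let $Q$ project onto the channels that carry
the input photon. The total coupling to them is
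$G^2=\int dE\,\|V(E)Q\|^2$. For the model~(\ref{H}),
$G^2=(\kappa_e/\kappa)\sum g_{mj}^2$. Suppose that every normalized
superposition of the $\phi_j$ has spectral density at most $1/(2B)$,
as is the case for flat packets that fill our frequency bins.

Split the ground states into sets ${\cal A}$ and ${\cal B}$ of sizes
$\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, with projectors
$P_{\cal A}$ and $P_{\cal B}$. The block
$K(E)=P_{\cal B}S(E)P_{\cal A}Q$ has rank at most one and norm at most
one. Each of the $\lfloor d^2/4\rfloor$ inputs $u=|m,\phi_j\rangle$
with $m\in{\cal A}$ and $j\in{\cal B}$ satisfies $\|Ku\|^2\ge F$. By
assumption, $\sum_u|u(E)\rangle\langle u(E)|\le1/(2B)$. Using
$\|K\|^2\le\|K\|$, Eq.~(\ref{general}) and the Cauchy-Schwarz
inequality, we find
\begin{equation}
\lfloor d^2/4\rfloor F\le\frac1{2B}\int dE\,\|K(E)\|
\le\frac{\pi}{B}\,G_{\cal A}\sqrt{w_{\cal B}} .
\end{equation}
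Here $G_{\cal A}^2=\int dE\,\|VP_{\cal A}Q\|^2$, and
$w_{\cal B}=\int dE\,\|P_{\cal B}V^\dag{\cal G}\|^2$ is the
probability that an initially excited atom decays into ${\cal B}$. We
add the same inequality with ${\cal A}$ and ${\cal B}$ exchanged.
Since $G_{\cal A}^2+G_{\cal B}^2\le G^2$ and
$w_{\cal A}+w_{\cal B}\le1$, the result is
\begin{equation}
B\le\frac{\pi G}{2\lfloor d^2/4\rfloor F}.
\label{band}
\end{equation}
For equal couplings $G\le dg$. No static structure with this total
coupling can therefore exceed $B=O(g/d)$ at fixed fidelity.

Our scheme comes close to this limit. There are Sidon sets of $d$
integers whose range is $O(d^2)$ \cite{Erdos}, so we may take
$W=O(d^2\delta)$. For a small constant $\xi$, choose
$\delta=g\sqrt h/d$, $\kappa=\xi g/(d\sqrt h)$ and $B=\xi\kappa$. If
the losses $\kappa_i/\kappa$ and $\kappa\gamma/g^2$ are $O(\xi^2)$,
then $p=O(\xi^2)$ and $q=O(\xi)$. Equation~(\ref{main}) gives
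$1-F_{\min}=O(\xi^2)$ uniformly in $d$, at the bandwidth
$B=\xi^2g/(d\sqrt h)$. At fixed error, this is within a factor
$O(\sqrt{\ln d})$ of Eq.~(\ref{band}).

In summary, the passive swap of Ref.~\cite{CLL} extends from qubits to
any dimension, still with one atom, one excited state and one
reflection. Which atoms permit this is decided by the
number~(\ref{N}) of coinciding energy sums. The extension has costs.
It uses $d$ cavity modes, and it needs ground-state coherence over the
pulse duration, which we have assumed. The error becomes independent
of $d$ only when the lines are narrow enough for the crosstalk terms
in Eq.~(\ref{pq}) to be negligible, which requires strong coupling.
Also, $g$ refers to the weakest transition, and it falls with $d$ if a
fixed oscillator strength is shared among all transitions. Multilevel
superconducting circuits, whose spectra and couplings can be designed,
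seem the most natural setting for a first test with $d=3$ or $4$.

\end{document}
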